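# A short proof that every analytic quasi-order is an embeddability relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Motto Ros proved that every analytic quasi-order is Borel equivalent to embeddability on the countable graphs satisfying some sentence of $L_{\omega_1\omega}$. We give a short direct proof. The graph assigned to a point is a tree of finite chains of witnesses. Embeddings are built by appending one link to every chain, and are analysed using the uniqueness of base 3 expansions. The sentence is written down explicitly. The proof uses neither the Louveau–Rosendal normal form and completeness theorems nor the theorems of Lusin–Souslin and Lopez-Escobar.

## 1. Introduction

For a sentence $\varphi$ of $L_{\omega_1\omega}$, let $\mathrm{Mod}_\varphi$ be the standard Borel space of its models with universe $\omega$. Write $M\sqsubseteq N$ if $M$ is isomorphic to an induced substructure of $N$. A graph is a *tree* if it is connected and acyclic.

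**Theorem.** *Let $R$ be an analytic quasi-order on a standard Borel space $X$. There are an $L_{\omega_1\omega}$-sentence $\varphi$ in the language of graphs and Borel maps $f\colon X\to\mathrm{Mod}_\varphi$ and $g\colon \mathrm{Mod}_\varphi\to X$ such that, for all $x,y\in X$ and $M\in\mathrm{Mod}_\varphi$,*

$$x\mathrel{R}y\iff f(x)\sqsubseteq f(y),\qquad\qquad g(M)=x\iff M\cong f(x).$$

*The models of $\varphi$ are rigid trees, and $\varphi$ is $\Pi_3$ in the usual hierarchy of infinitary formulas. If $X=2^\omega$, then $f$ is a topological embedding.*

It follows that $M\sqsubseteq N\iff g(M)\mathrel{R}g(N)$, so $R$ is Borel equivalent to embeddability on $\mathrm{Mod}_\varphi$. In particular, every analytic equivalence relation is Borel equivalent to a bi-embeddability relation.

Moreover, $g(f(x))=x$ and $f(g(M))\cong M$, so the two reductions induce mutually inverse maps on the quotients. The same two maps identify equality on $X$ with isomorphism on $\mathrm{Mod}_\varphi$. Thus the Theorem contains the main result of Friedman and Motto Ros [4, Theorems 3.3 and 3.9], in the strong "Borel isomorphism" form stated in their introduction. Section 5 derives their effective and homomorphism versions.

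### Previous proofs

Louveau and Rosendal [6] proved that every analytic quasi-order is Borel reducible to embeddability of countable trees. Friedman and Motto Ros [4] refined that reduction so that the closure of its range under isomorphism is Borel.

The simplest earlier proof for graphs that I know uses rigid trees. It is suggested in [4, Remark 3.11] and carried out by Camerlo, Marcone and Motto Ros [3, §§2–3]. It has five steps.

1. Represent $R$ by a normal tree with local reflexivity and transitivity properties [6, Theorem 2.4], and refine this normal form to obtain injectivity.
2. Reduce $R$ to an auxiliary quasi-order $\le_{\max}$ on normal trees.
3. Show by recursion that witnesses for $\le_{\max}$ can be made injective and compatible with a fixed numbering.
4. Code normal trees by graphs using two families of gadgets, analyse embeddings by induction, and prove rigidity.
5. Obtain a Borel class from the Lusin–Souslin theorem, and then a sentence from the Lopez-Escobar theorem.

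The extensions to uncountable structures [1, 2, 7] also build on the Louveau–Rosendal construction.

### What is new

The contribution is the proof. Steps 1–3 disappear, because we start from an arbitrary tree representation of $R$ and give the embedding by a formula. Step 4 becomes subdividing edges and attaching paths, and its analysis needs no induction. Step 5 is replaced by three axiom schemes.

The effective version can then be read off, whereas [4] needs effective forms of both theorems in step 5. We also obtain the bound $\Pi_3$, which I have not seen recorded, and which cannot be lowered to $\Pi_2$.

Several ideas come from earlier work. Louveau and Rosendal represent a point by a tree describing its $R$-predecessors, and they use finite chains to prove their normal form. There the chains are quantified away, while here they are kept as vertices. Marking a vertex by a gadget whose size is its code number comes from [4]. Explicit infinitary descriptions of coding trees appear, in the uncountable setting, in [1, 7].

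### Prerequisites

We use two textbook facts.

First, standard Borel spaces of equal cardinality are Borel isomorphic, and every uncountable one is Borel isomorphic to $2^\omega$ [5, Theorem 15.6]. So **we assume that $X$ is a closed subset of $2^\omega$**.

Second, analytic sets have tree representations [5, §25.A]. So there is a set $S\subseteq\bigcup_k(2^k\times\omega^k\times 2^k)$, closed under restriction, such that for all $x,y\in2^\omega$,

$$x\mathrel{R}y\iff\exists w\in\omega^\omega\ \forall k\ \ (x|k,\;w|k,\;y|k)\in S.\tag{1}$$

Here $x|k$ is the initial segment of $x$ of length $k$. Fix any such $S$.

We also use an elementary observation. An injective edge-preserving map between trees sends paths to paths. Hence:

> $(*)$ An injective edge-preserving map between trees preserves distances, and so is an embedding.

## 2. The graphs

A *chain of level $k\ge1$* is a sequence

$$t=(u_0,s_1,u_1,\dots,s_n,u_n),\qquad n\ge0,\quad u_i\in2^k,\quad s_i\in\omega^k,$$

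with $(u_{i-1},s_i,u_i)\in S$ for $1\le i\le n$. It *begins* with $u_0$ and *ends* with $u_n$. In particular, $(u)$ is a chain for every nonempty binary string $u$.

Let $T$ consist of all chains together with a root $(\emptyset)$ of level $0$. We call its elements *nodes*. The *parent* $t^-$ of a chain $t$ of level $1$ is the root. The parent of a chain of level $k\geq 2$ is obtained by restricting every term to length $k-1$. Joining each chain to its parent makes $T$ a tree.

For $x\in X$, let $T_x$ be the subtree consisting of the root and the chains that end with an initial segment of $x$. Its infinite branches describe finite sequences $x_0\mathrel{R}x_1\mathrel{R}\cdots\mathrel{R}x_n=x$, together with witnesses for (1).

Fix an injection $\#\colon T\to\{2,3,\dots\}$ such that appending terms to a chain increases its number. For example, write the nodes out using digits, commas and brackets, and list these words by length and then alphabetically. For a chain $t$ beginning with $u$, put

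$$\ell(t)=3^{\#(u)},$$

where $\#(u)$ is the number of the one-term chain $(u)$. Thus $\ell(t)$ determines $u$, and hence the level of $t$.

**Definition.** The tree $G_x$ is obtained from $T_x$ in two steps.

* Replace each edge $\{t^-,t\}$ by a path of length $\ell(t)$.
* At each node $t$, attach two new pendant paths: a *short whisker* of length $1$ and a *long whisker* of length $\#t$.

The tree $G_x$ is countably infinite, since it contains $(x|k)$ for every $k$. Every node of $T_x$ has two whiskers and at least one neighbour in $T_x$. So **the nodes of $T_x$ are exactly the vertices of $G_x$ of degree at least $3$**.

## 3. Embeddings

**Lemma 1.** *For $x,y\in X$, we have $x\mathrel{R}y$ if and only if $G_x\sqsubseteq G_y$.*

*Proof.* Suppose that $x\mathrel{R}y$, with witness $w$ in (1). Define $j\colon T_x\to T_y$ by fixing the root and, on level $k\geq1$, appending one link:

$$j(u_0,s_1,\dots,x|k)=(u_0,s_1,\dots,x|k,\;w|k,\;y|k).$$

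This map is injective. For every chain $t\in T_x$,

$$j(t^-)=j(t)^-,\qquad \ell(j(t))=\ell(t),\qquad \#j(t)\ge\#t.$$

Extend $j$ to $G_x$ by sending each subdivided edge onto the corresponding subdivided edge, and each whisker onto an initial part of the corresponding whisker. The extension is injective and preserves edges, so it is an embedding by $(*)$.

Conversely, let $h\colon G_x\to G_y$ be an embedding. It cannot decrease degrees, so for each $k\geq 0$ the image $a_k$ of the node $(x|k)$ is a node of $T_y$. By $(*)$, for $k\ge1$ the distance from $a_{k-1}$ to $a_k$ in $G_y$ is $3^{\#(x|k)}$.

This distance is also the sum of $\ell(t)$ over the edges $\{t^-,t\}$ of the path from $a_{k-1}$ to $a_k$ in $T_y$. A path in a rooted tree moves first towards the root and then away from it, so at most two of these $t$ lie on any given level. Since $\ell(t)$ determines the level of $t$, each power of $3$ occurs at most twice in the sum. By uniqueness of base $3$ expansions, the sum has just one term, namely $3^{\#(x|k)}$. Therefore

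$$\{a_{k-1},a_k\}=\{t_k^-,t_k\}$$

for some chain $t_k\in T_y$ that begins with $x|k$. This chain has level $k$ and ends with $y|k$.

The edges $\{t_k^-,t_k\}$ and $\{t_{k+1}^-,t_{k+1}\}$ share the vertex $a_k$. Comparing levels gives $t_{k+1}^-=t_k$. So all the $t_k$ have the same number of terms, and their termwise union is a sequence $(x_0,w_1,x_1,\dots,w_n,x_n)$ with $x_0=x$ and $x_n=y$. By (1), $x_{i-1}\mathrel{R}x_i$ for $1\le i\le n$. As $R$ is reflexive and transitive, $x\mathrel{R}y$. ∎

## 4. The sentence

Let $G$ be the tree obtained from the whole of $T$ by the same two steps, and let $V$ be its vertex set. Each $G_x$ is an induced subgraph of $G$. Write $V_x$ for its vertex set.

Say that a node $t$ *owns* itself, the vertices of its whiskers and, unless it is the root, the interior vertices of the path from $t$ to $t^-$. Each $v\in V$ has exactly one owner, and $v\in V_x$ if and only if that owner is in $T_x$. In particular, $\{x\in X: v\in V_x\}$ is clopen in $X$.

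**Lemma 2.** *For each $v\in V$ there is a first-order $\exists\forall$ formula $\delta_v(a)$ which, in every $G_x$, defines the set $\{v\}\cap V_x$.*

*Proof.* For $m\ge2$, let $W_m(p_0,\dots,p_m)$ say that $p_0,\dots,p_m$ is a path, that $p_0$ has degree at least $3$, that $p_m$ has degree $1$, and that the other $p_i$ have degree $2$.

In $G_x$, such a path runs from a node to a leaf without meeting another node, so it is a whisker. It is a long whisker because $m\geq2$. As $\#$ is injective, $W_{\#t}$ is satisfied by exactly the long whisker at $t$ if $t\in T_x$, and by nothing otherwise.

Let $t$ be the owner of $v$. There are three cases.

* If $v$ lies on the long whisker at distance $i\geq 0$ from $t$, let $\delta_v(a)$ be $\exists\bar p\,(W_{\#t}(\bar p)\wedge a=p_i)$. The case $i=0$ defines $\delta_t$.
* If $v$ is the leaf of the short whisker, let $\delta_v(a)$ say that $a$ has degree $1$ and has a neighbour satisfying $\delta_t$.
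* If $v$ lies strictly between $t$ and $t^-$, at distance $i$ from $t$, let $\delta_v(a)$ say that there is a path $q_0,\dots,q_{\ell(t)}$ with $\delta_t(q_0)$, $\delta_{t^-}(q_{\ell(t)})$ and $a=q_i$.

Lower bounds on degrees are existential and upper bounds are universal, so all these formulas can be written in $\exists\forall$ form. ∎

Let $\varepsilon_v$ be the sentence $\exists a\,\delta_v(a)$. For $v,v'\in V$, let $\Delta_{v,v'}(a,b)$ be the conjunction of the atomic and negated atomic formulas, including those for equality, that are true of $(v,v')$ in $G$. **Let $\varphi$ be the conjunction of the following countably many axioms.**

**(A1)** Every element has a name:
$$\forall a\ \bigvee_{v\in V}\delta_v(a).$$

**(A2)** Named elements are related as in $G$. For all $v,v'\in V$:
$$\forall a\,\forall b\ \big(\delta_v(a)\wedge\delta_{v'}(b)\to\Delta_{v,v'}(a,b)\big).$$

**(A3)** Among any finitely many names, those that occur are the same as in some $G_x$. For every finite $F\subseteq V$:
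$$\bigvee_{A\in\{F\cap V_x\,:\,x\in X\}}\Big(\bigwedge_{v\in A}\varepsilon_v\ \wedge\bigwedge_{v\in F\setminus A}\neg\varepsilon_v\Big).$$

Axiom (A1) is $\Pi_3$, the axioms (A2) are $\Pi_2$, and the axioms (A3) are finite Boolean combinations of $\exists\forall$ sentences. So $\varphi$ is $\Pi_3$, up to logical equivalence.

**Lemma 3.** *A structure satisfies $\varphi$ if and only if it is isomorphic to $G_x$ for some $x\in X$.*

*Proof.* Each $G_x$ satisfies $\varphi$ by Lemma 2.

Conversely, let $M\models\varphi$ and put $B=\{v\in V: M\models\varepsilon_v\}$. For finite $F\subseteq V$, the closed set $\{x\in X: F\cap V_x=F\cap B\}$ is nonempty by (A3). These sets shrink as $F$ grows, so by compactness of $X$ there is an $x\in X$ with $V_x=B$.

By (A2) with $v=v'$, for each $v\in V_x$ exactly one element $b_v$ of $M$ satisfies $\delta_v$. The map $v\mapsto b_v$ is an embedding of $G_x$ into $M$ by (A2), and it is onto by (A1). ∎

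**Proof of the Theorem.** For every finite binary string $u$, Lemma 2 gives

$$u\subset x\iff(u)\in T_x\iff G_x\models\varepsilon_{(u)}.\tag{2}$$

So the isomorphism type of $G_x$ determines $x$. By Lemma 3 we can define $g(M)$, for $M\in\mathrm{Mod}_\varphi$, as the unique $x$ with $M\cong G_x$. By (2), $u\subset g(M)$ if and only if $M\models\varepsilon_{(u)}$. Hence $g$ is Borel.

Fix an enumeration of $V$ in order type $\omega$. Let $f(x)$ be the copy of $G_x$ on $\omega$ obtained by listing $V_x$ in this order. Each condition $v\in V_x$ is clopen in $x$, so $f$ is continuous. It is injective by (2), and so is a topological embedding of the compact space $X$.

The first equivalence of the Theorem is Lemma 1, and the second is the definition of $g$. Finally, every vertex of $G_x$ is definable by Lemma 2, so $G_x$ is rigid. ∎

## 5. Complements

The proof is complete. We now read off the variants of the main theorem given in [4], and show that $\Pi_3$ cannot be replaced by $\Pi_2$.

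**The effective version** ([4, Remark 3.4]). *If $X=2^\omega$ and $R$ is lightface $\Sigma^1_1$, then $\varphi$ can be taken to be a computable $\Pi_3$ sentence, $f$ computable, and $g(M)$ uniformly computable from the Turing jump of $M$.*

Take $S$ computable. Then $T$, $\#$, $G$, $f$ and $v\mapsto\delta_v$ are computable. The finite family $\{F\cap V_x:x\in2^\omega\}$ in (A3) is computed by trying all values of $x|k$, where $k$ bounds the levels of the owners of the vertices in $F$. So the axioms can be listed effectively. By (2), $g(M)|k$ is the unique $u\in2^k$ satisfying the $\Sigma^0_2(M)$ condition $M\models\varepsilon_{(u)}$.

**Homomorphisms of graphs** ([4, after Theorem 3.9]). In [4], a *homomorphism* is a map, not necessarily injective, that preserves the relations and their negations. *The Theorem also holds for homomorphisms in place of embeddings.*

A homomorphism can identify two vertices only if they have the same neighbours. In a tree, two distinct vertices with the same neighbours are leaves attached to one vertex. There is no such pair in $G_x$, because $\#t\ge2$. So every homomorphism $G_x\to G_y$ is an embedding.

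**Ordered trees and weak homomorphisms** ([4, Theorems 3.3 and 3.5]). A *weak homomorphism* need only preserve the relations. *The Theorem holds for trees equipped with a strict linear order, on which embeddings, homomorphisms and weak homomorphisms coincide.*

Order the nodes by level, then by number of terms, then lexicographically. Order $V$ by owner, then by kind (node, short whisker, long whisker, subdivided edge), then by distance from the owner. Expand $G$ and every $G_x$ by this order.

The map $j$ of Lemma 1 appends the same two terms to all chains of a given level. Its extension preserves kinds and distances from owners. So it preserves the order, and Lemma 1 holds for the expansions. Section 4 applies unchanged, with the order included in $\Delta_{v,v'}$. Finally, a map preserving a strict linear order is injective and reflects that order, so every weak homomorphism is an embedding by $(*)$.

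**The bound $\Pi_3$ cannot be lowered to $\Pi_2$.** Suppose that $(\omega,\le)$ were Borel equivalent to embeddability on $\mathrm{Mod}_\psi$, with $\psi$ a $\Pi_2$ sentence. Let $f\colon\omega\to\mathrm{Mod}_\psi$ and $g\colon\mathrm{Mod}_\psi\to\omega$ be the reductions.

Since $\Pi_2$ sentences are preserved under unions of chains, a direct limit of $f(0)\sqsubseteq f(1)\sqsubseteq\cdots$ has a copy $M\in\mathrm{Mod}_\psi$. Then $g(f(n))\le g(M)$ for all $n$. This is impossible, because $g\circ f$ is strictly increasing.
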